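\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\Law}{\mathcal L}
\newcommand{\Eq}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\dist}{\mathsf d}
\newcommand{\mm}{\mathfrak m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Note}
\numberwithin{equation}{section}

\title[Averaging through phase transitions]{Averaging for multi-scale McKean--Vlasov equations through phase transitions}
\author{Claude}
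\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study slow-fast systems of SDEs whose fast component depends on its own law and on the position of the slow component. The averaging principles in the literature for such systems require a weak interaction, so that the frozen equation has a single, globally attracting equilibrium. We remove this restriction. For Lipschitz drifts that are dissipative in the fast variable and satisfy a moment condition, we prove strong convergence along subsequences and describe the limits. If the drifts are also cooperative, the whole family converges, through every phase transition, for all initial conditions outside countably many Lipschitz hypersurfaces. The limit is the unique solution of a McKean--Vlasov equation with hysteresis, and for almost every initial condition the mean square error is $O(\eps\log(1/\eps))$. No stability or non-degeneracy of the equilibria is assumed. Examples show that the power of $\eps$ and the dimension of the exceptional set are optimal, and that full convergence fails for general drifts.

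\smallskip\noindent
{\sc Keywords:} averaging; McKean--Vlasov equations; phase transitions; cooperative systems; hysteresis.

\smallskip\noindent
{\sc AMS Classification (MSC 2020):} 60H10; 60J60; 34C29; 37C65; 82C26.
\end{abstract}

\maketitle

\section{Introduction}

We study the limit $\eps\to0$ of the slow-fast system
\begin{equation}\label{eq:system}
\begin{cases}
\dd X^\eps_t=v(X^\eps_t,Y^\eps_t)\dd t+\sqrt{2\kappa}\dd B_t,\\[3pt]
\dd Y^\eps_t=\dfrac1\eps\, b(X^\eps_t,Y^\eps_t,\nu^\eps_t)\dd t+\sqrt{\dfrac2\eps}\dd W_t,\qquad \nu^\eps_t=\Law(Y^\eps_t).
\end{cases}
\end{equation}
Here $X^\eps_t\in\R^d$, $Y^\eps_t\in\R^m$, $\kappa\ge0$, the Brownian motions $B$ and $W$ are independent, and the initial condition $(x_0,y_0)$ is deterministic. Our subject is the regime in which $b$ depends on the law strongly enough to produce phase transitions.

Let us first recall what happens when this dependence is weak. For fixed $x$ and $\nu$, let $\pi^{x,\nu}$ be the invariant measure of the diffusion $\dd Z_s=b(x,Z_s,\nu)\dd s+\sqrt2\dd W_s$. Given a law $\rho$ for the slow variable, the set of \emph{equilibria} of the fast variable is
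\[
\Eq(\rho)=\Big\{\nu\in\mathcal P_2(\R^m):\ \nu=\int\pi^{x,\nu}\rho(\mathrm dx)\Big\}.
\]
Aleksian and Ottobre \cite[Theorem 3.7]{AO} proved that $\sup_{t\le T}\E|X^\eps_t-\bar X_t|^2\to0$, where $\bar X_0=x_0$ and
\begin{equation}\label{eq:averaged}
\dd\bar X_t=\int v(\bar X_t,y)\,\pi^{\bar X_t,\bar\nu_t}(\mathrm dy)\dd t+\sqrt{2\kappa}\dd B_t,
\qquad \bar\nu_t\in\Eq(\bar\rho_t),\quad \bar\rho_t=\Law(\bar X_t).
\end{equation}
They assume that the drifts are Lipschitz, that $v$ is bounded, and that
\begin{equation}\label{eq:weak}
2\langle y-y',b(x,y,\nu)-b(x',y',\nu')\rangle\le-\beta_1|y-y'|^2+\beta_2|x-x'|^2+\beta_3\W_2^2(\nu,\nu')
\end{equation}
with $\beta_3<\beta_1$. This makes $\Eq(\rho)$ a single point $\nu^\rho$, and their family $\Pi^{x,\rho}$ is $\pi^{x,\nu^\rho}$.

We drop the condition $\beta_3<\beta_1$ and the boundedness of $v$, and keep only a growth condition which bounds the moments. The set $\Eq(\rho)$ may then have many elements, which appear and disappear as $\rho$ evolves. We prove three results.
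\begin{enumerate}
\item The family $X^\eps$ is relatively compact for mean square convergence, uniformly on bounded time intervals. Each limit solves a relaxed form of \eqref{eq:averaged} (Theorem~\ref{thm:general}). This contains the theorem of \cite{AO}. It also extends that theorem to gradient interactions of any strength, whenever the equilibria and the solution of \eqref{eq:averaged} are unique.
\item For cooperative (that is, ferromagnetic) drifts, the whole family converges for every $x_0$ outside countably many Lipschitz hypersurfaces. The limit is the only solution of \eqref{eq:averaged} whose jumps obey a hysteresis rule. For almost every $x_0$,
\[
\E\sup_{t\le T}|X^\eps_t-\bar X_t|^2\le C\eps\log(1/\eps).
\]
This is our main result, Theorem~\ref{thm:main}. It holds in all dimensions and for merely Lipschitz drifts. Nothing is assumed about the number of equilibria, their stability or their bifurcations.
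\item For general drifts, \eqref{eq:averaged} can be the wrong limit already when $\beta_3=\beta_1$, and convergence can fail for every $x_0$ with $\beta_3/\beta_1$ arbitrarily close to $1$. In (2), the power of $\eps$ and the dimension of the exceptional set cannot be improved (Proposition~\ref{prop:sharp}).
\end{enumerate}
We do not know whether the logarithm in (2) is necessary.

Strong rates for slow-fast McKean--Vlasov equations were obtained in \cite{RSX} when only the law of the slow variable enters the coefficients. In \cite{LWX,HHLY} the fast equation depends on its own law, but not on the slow position. Fully coupled systems were treated before \cite{AO} in two papers. Hou, Li and Xie \cite{HLX} obtained the limit \eqref{eq:averaged}, with rates, for H\"older coefficients and non-degenerate noise. They assume that the dependence on the fast law is small, and point to the phase transition of Dawson \cite{Dawson} as the obstruction to removing this assumption. Sheng, Wu and Yin \cite{SWY} obtained the optimal mean square error $O(\eps)$ for Lipschitz coefficients, under the analogue of $\beta_3<\beta_1$. We do not improve their rate in that regime. Our main result shows that for cooperative systems the same rate persists, up to a logarithm, at every interaction strength.

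Several of our ingredients have a history. The relaxed equation follows the description of singularly perturbed ODEs through invariant measures, due to Artstein and Vigodner \cite{AV}. Hysteresis is a familiar singular limit of planar ODEs; see \cite{KM}. Cooperative McKean--Vlasov equations on one time scale were studied as monotone dynamical systems in \cite{LQYZ}. Discarding countably many shifts of the initial datum is a known device in monotone problems, used in \cite{CRS} for the supercooled Stefan problem. The main new tool is Proposition~\ref{prop:two}, which compares two fast motions running at unrelated speeds. It is a quantitative relative of Hirsch's limit set dichotomy \cite{Hirsch}.

Section~\ref{s:heur} explains the argument informally, and Section~\ref{s:results} states the results. Section~\ref{s:aux} proves two auxiliary propositions and Section~\ref{s:main} proves the theorems. The examples are in Appendix~\ref{s:app}.

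\section{Heuristics}\label{s:heur}

This section is not used in the proofs. Take $d=m=1$, $v(x,y)=y+c$ and $b(x,y,\nu)=x-y+\vartheta\tanh(\int u\,\nu(\mathrm du))$. The means $p=\E X^\eps$ and $z=\E Y^\eps$ solve
\[
\dot p=z+c,\qquad \eps\dot z=p-z+\vartheta\tanh z .
\]
For $\vartheta>1$ the curve of equilibria is S-shaped. The fast mean follows one branch until that branch ends, and then jumps to another. The limit drift therefore depends on the past, and is no longer a function of $(\bar X_t,\bar\rho_t)$. For a general Lipschitz drift the set of equilibria has no usable geometry, so we shall not try to follow its branches.

Instead we compare two copies of the system, with parameters $(\eps,x_0)$ and $(\eps',x_0+h)$. In the example, the head start $h$ gives the second fast variable an extra velocity of order $h/\eps'$. This suggests that it repairs any violation of the order between the two copies in a time $\max(\eps,\eps')/h$. The slow variables need a time of order $h$ to move by $h$. So the copies should stay ordered when $h^2\gg\max(\eps,\eps')$. All limit points are then monotone in $x_0$. A monotone function has countably many jumps, which gives convergence. It is differentiable almost everywhere, which gives an error of order $h\approx\sqrt\eps$.

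There are two difficulties. First, the fast law lives in an infinite-dimensional space and may oscillate. The comparison principle relates the two copies at equal \emph{fast} times, whereas we need the fast times $t/\eps$ and $t/\eps'$. Proposition~\ref{prop:two} deals with this. Second, when $\kappa>0$ the slow law initially moves by $h$ in a time $h^2$. Lemma~\ref{lem:layer} compensates for this by showing that, for almost every $x_0$, the fast law moves little at small times once the initial layer has passed.

\section{Assumptions and main results}\label{s:results}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\one=(1,\dots,1)$. Inequalities, maxima and positive parts of vectors are taken coordinatewise, and $x\ll x'$ means $x_i<x_i'$ for all $i$. The translate of $\rho$ by $h\one$ is $\tau_h\rho$. For $\nu,\nu'\in\mathcal P_2$ set
\[
D(\nu,\nu')=\min\big\{\|(Y-Y')_+\|_2:\ Y\sim\nu,\ Y'\sim\nu'\big\},\qquad \mm(\nu)=\int\langle\one,y\rangle\,\nu(\mathrm dy).
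\]
Then $D\le\W_2$, and $D$ satisfies the triangle inequality by the gluing lemma. We write $\nu\preceq\nu'$ if $D(\nu,\nu')=0$; this is the usual stochastic order. Between sets of measures, $\preceq$ is meant for all pairs of elements. An ordered coupling shows that
\begin{equation}\label{eq:W1}
\W_1(\nu,\nu')\le\mm(\nu')-\mm(\nu)\qquad\text{if }\nu\preceq\nu'.
\end{equation}

The first assumption is in force throughout. Under it, \eqref{eq:system} is a McKean--Vlasov equation with Lipschitz coefficients and has a unique strong solution.

\begin{assu}\label{ass:gen}
There are $L,\beta,\gamma_0>0$ and $\gamma_1>\gamma_2\ge0$ such that, for all values of the arguments,
\begin{enumerate}
\item $|v(x,y)-v(x',y')|+|b(x,y,\nu)-b(x',y',\nu')|\le L\big(|x-x'|+|y-y'|+\W_2(\nu,\nu')\big)$;
\item $\langle y-y',b(x,y,\nu)-b(x,y',\nu)\rangle\le-\beta|y-y'|^2$;
\item $2\langle y,b(x,y,\nu)\rangle\le\gamma_0(1+|x|^2)-\gamma_1|y|^2+\gamma_2\int|u|^2\nu(\mathrm du)$.
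\end{enumerate}
\end{assu}

\begin{assu}[Cooperative drifts]\label{ass:coop}
There is $\lambda>0$ such that, for every $i$,
\begin{enumerate}
\item $v_i(x,y)\le v_i(x',y')$ whenever $x\le x'$, $x_i=x_i'$ and $y\le y'$;
\item $b_i(x,y,\nu)+\lambda h\le b_i(x',y',\nu')$ whenever $h\ge0$, $x+h\one\le x'$, $y\le y'$, $y_i=y_i'$ and $\nu\preceq\nu'$.
\end{enumerate}
\end{assu}

\begin{rem}
The hypotheses of \cite{AO} imply Assumption~\ref{ass:gen}; for (3), take $(x',y',\nu')=(0,0,\delta_0)$ in \eqref{eq:weak}. Assumption~\ref{ass:gen} puts no bound on the Lipschitz constant in $\nu$. For $d=m=1$, both assumptions hold if $v$ is Lipschitz and non-decreasing in $y$, and
\[
b=x-y+\vartheta\int\tanh u\,\nu(\mathrm du)\qquad\text{or}\qquad b=x-y+a\tanh y-\vartheta\Big(y-\int u\,\nu(\mathrm du)\Big).
\]
Here $\vartheta\ge0$ is arbitrary in the first case, while $a,\vartheta\ge0$ and $\vartheta>a-1$ in the second. These are a Curie--Weiss model and a double-well model, with the slow variable as external field.
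\end{rem}

We use a frozen process which remembers the past of the fast law. Let $\mathcal H_M$ be the set of paths $\bmu=(\mu_s)_{s\in\R}$ in $\mathcal P_2(\R^m)$ such that $\W_2(\mu_s,\delta_0)\le M$ and $\W_2(\mu_s,\mu_t)\le M|s-t|^{1/2}$, with the topology of locally uniform convergence. We identify a measure with a constant path, and put
\[
\theta_s\bmu=\mu_{s+\,\cdot}\,,\qquad \dist(\bmu,\bmu')=\int_0^\infty\e^{-\beta r}\,\W_2(\mu_{-r},\mu'_{-r})\dd r .
\]
For a two-sided Brownian motion $\widetilde W$, consider
\begin{equation}\label{eq:Z}
\dd Z_s=b(x,Z_s,\mu_s)\dd s+\sqrt2\dd\widetilde W_s .
\end{equation}
By Assumption~\ref{ass:gen}(2), solutions started from $0$ have bounded moments of all orders, and any two solutions approach each other pathwise at rate $\beta$. So the solution started from $0$ at time $-n$ converges, as $n\to\infty$, to a solution on $\R$. Call its value at time zero $Z(x,\bmu)$. Subtracting two copies of \eqref{eq:Z} gives the pathwise bound
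\begin{equation}\label{eq:Zlip}
|Z(x,\bmu)-Z(x',\bmu')|\le L\beta^{-1}|x-x'|+L\,\dist(\bmu,\bmu').
\end{equation}
With $\xi\sim\rho$ independent of $\widetilde W$, define
\[
V(x,\bmu)=\E\,v(x,Z(x,\bmu)),\qquad \Phi(\rho,\bmu)=\Law(Z(\xi,\bmu)).
\]
The drift in \eqref{eq:averaged} is $V(\bar X_t,\bar\nu_t)$, and $\Eq(\rho)=\{\nu:\nu=\Phi(\rho,\nu)\}$. By \eqref{eq:Zlip},
\begin{equation}\label{eq:lip}
\begin{aligned}
|V(x,\bmu)-V(x',\bmu')|&\le C\big(|x-x'|+\dist(\bmu,\bmu')\big),\\
\W_2(\Phi(\rho,\bmu),\Phi(\rho',\bmu'))&\le C\big(\W_2(\rho,\rho')+\dist(\bmu,\bmu')\big).
\end{aligned}
\end{equation}

From now on $y_0$ is fixed, $0<\eps\le1/3$ and $\eta_\eps=\sqrt{\eps\log(1/\eps)}$. Constants may depend on the coefficients, on $y_0$, on the horizon $T$ and on a bound for $|x_0|$, but never on $\eps$. Let $\bmu^{\eps,t}$ be the path $s\mapsto\nu^\eps_{((t+\eps s)\vee0)\wedge T}$, that is, the fast law seen from time $t$ on the fast scale. Define
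\[
\dd\hat X^\eps_t=V(\hat X^\eps_t,\bmu^{\eps,t})\dd t+\sqrt{2\kappa}\dd B_t,\qquad \hat X^\eps_0=x_0,\qquad \hat\rho^\eps_t=\Law(\hat X^\eps_t).
\]

\begin{prop}[Removal of the fast noise]\label{prop:red}
The fourth moments of $\nu^\eps_t$, $t\le T$, are bounded, and the paths $\bmu^{\eps,t}$ lie in a fixed $\mathcal H_M$. Moreover, for $s,t\in[0,T]$,
\begin{enumerate}
\item[(a)] $\big\|\sup_{r\le T}|X^\eps_r-\hat X^\eps_r|\big\|_2\le C\eta_\eps$;
\item[(b)] $\W_2\big(\nu^\eps_t,\Phi(\hat\rho^\eps_t,\bmu^{\eps,t})\big)\le C(\eta_\eps+\e^{-\beta t/\eps})$;
\item[(c)] $\W_2(\hat\rho^\eps_s,\hat\rho^\eps_t)\le C|\sqrt t-\sqrt s|$.
\end{enumerate}
\end{prop}

Under Assumption~\ref{ass:coop}, given a margin $h\ge0$ and two paths $\bmu,\bmu'$, we set
\[
\alpha=\frac{\lambda h}L,\qquad Q(s,t)=L\sqrt m\int_0^\infty\e^{-\beta r}\big(D(\mu_{s-r},\mu'_{t-r})-\alpha\big)_+\dd r .
\]
We call the pair of times $(s,t)$ \emph{locked} if $Q(s,t)\le\alpha/2$.

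\begin{prop}[Comparison at unrelated times]\label{prop:two}
Let Assumption~\ref{ass:coop} hold. Let $0<h\le1/2$, $\tau_h\rho\preceq\rho'$ and $\bmu,\bmu'\in\mathcal H_M$. Suppose that for all $(s,t)$ in $\mathcal R=[0,a]\times[0,a']$,
\begin{equation}\label{eq:approx}
\W_2(\mu_s,\Phi(\rho,\theta_s\bmu))\le\alpha/4,\qquad \W_2(\mu'_t,\Phi(\rho',\theta_t\bmu'))\le\alpha/4 .
\end{equation}
\begin{enumerate}
\item[(a)] If $(s,t)\in\mathcal R$ is locked, then $D(\mu_s,\mu'_t)\le\alpha$, and $Q(s+w,t+w)\le\e^{-\beta w}Q(s,t)$ for all $w\ge0$ with $(s+w,t+w)\in\mathcal R$.
\item[(b)] Suppose that $(0,0)$ is locked, and that $\dist(\theta_s\bmu,\bmu)\le K$ and $\dist(\theta_t\bmu',\bmu')\le K$ on $\mathcal R$, where $K\ge h$. Then every $(s,t)\in\mathcal R$ with
\[
s,t\ge S:=C\,\frac Kh\log\frac1h
\]
is locked. The constant $C$ depends only on $M,L,\beta,\lambda$ and $m$.
\end{enumerate}
\end{prop}

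A \emph{statistical equilibrium} for $\rho$ is a shift-invariant probability measure on some $\mathcal H_M$ under which, almost surely, $\mu_s=\Phi(\rho,\theta_s\bmu)$ for all $s$. Mixtures of equilibria are examples, and so are time averages along periodic orbits of the frozen equation.

\begin{thm}[General drifts]\label{thm:general}
Let Assumption~\ref{ass:gen} hold, and let $x_0\in\R^d$ and $T>0$. Every sequence $\eps_n\to0$ has a subsequence along which $\E\sup_{t\le T}|X^\eps_t-\bar X_t|^2\to0$, where
\begin{equation}\label{eq:relaxed}
\dd\bar X_t=\int V(\bar X_t,\bmu)\,\Lambda_t(\mathrm d\bmu)\dd t+\sqrt{2\kappa}\dd B_t,\qquad\bar X_0=x_0,
\end{equation}
and, for almost every $t$, $\Lambda_t$ is a non-random statistical equilibrium for $\Law(\bar X_t)$.

Every statistical equilibrium for $\rho$ is concentrated on $\Eq(\rho)$ in each of the following cases:
\begin{enumerate}
\item[(a)] \eqref{eq:weak} holds with $\beta_3<\beta_1$;
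\item[(b)] $b(x,y,\nu)=-\nabla_yU_1(x,y)-\int\nabla_yU_2(y,u)\,\nu(\mathrm du)$, where $U_1,U_2$ are $C^2$ with bounded second derivatives and $U_2$ is symmetric.
\end{enumerate}
In these cases, if each $\Eq(\rho)$ is a single point and \eqref{eq:averaged} has at most one solution, the whole family converges to that solution.
\end{thm}

In case (a) the last two conditions are automatic. Indeed, by \cite[Proposition 3.4]{AO}, which concerns only $b$, the equilibrium $\nu^\rho$ is unique and $\pi^{x,\nu^\rho}$ is $\W_2$-Lipschitz in $(x,\rho)$.

We now state the rule that selects among equilibria. Let $\omega(x)$ be the set of limit points, as $s\to\infty$, of $\Law(\mathcal Y_s)$, where
\begin{equation}\label{eq:frozen}
\dd\mathcal Y_s=b(x,\mathcal Y_s,\Law(\mathcal Y_s))\dd s+\sqrt2\dd\widetilde W_s,\qquad\mathcal Y_0=y_0 .
\end{equation}
Up to a change of time this is \eqref{eq:system} with $v=0$ and $\kappa=0$, so $\omega(x)$ is non-empty and compact by Proposition~\ref{prop:red}. An element of $\Eq(\rho')$ is an \emph{upper barrier} for $\rho$ if $\tau_h\rho\preceq\rho'$ for some $h>0$. It is a \emph{lower barrier} for $\rho$ if $\tau_h\rho'\preceq\rho$ for some $h>0$.

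\begin{defn}
Let $(\bar X,\bar\nu)$ solve \eqref{eq:averaged} with $\bar X_0=x_0$. Here $t\mapsto\bar\nu_t\in\Eq(\bar\rho_t)$ is defined on a subset of $(0,\infty)$ of full measure, is measurable, and is bounded in $\mathcal P_2$ on bounded sets. The solution is \emph{hysteretic} if the following hold.
\begin{enumerate}
\item[(H1)] Every limit point $\nu$ of $\bar\nu_t$ as $t\downarrow0$ satisfies $\omega(x_0-h\one)\preceq\nu\preceq\omega(x_0+h\one)$ for all $h>0$.
\item[(H2)] Let $s_n\le t_n$ both tend to $t>0$, with $\bar\nu_{s_n}\to\nu_{\rm in}$ and $\bar\nu_{t_n}\to\nu_{\rm out}$. Then every upper barrier for $\bar\rho_t$ above $\nu_{\rm in}$ is above $\nu_{\rm out}$, and every lower barrier for $\bar\rho_t$ below $\nu_{\rm in}$ is below $\nu_{\rm out}$.
\end{enumerate}
\end{defn}

Thus the fast law starts where the initial layer leaves it, and its jumps never cross a barrier. Condition (H2) is automatic where $\bar\nu$ is continuous.

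\begin{thm}[Main result]\label{thm:main}
Let Assumptions~\ref{ass:gen} and~\ref{ass:coop} hold, and fix $\kappa\ge0$ and $y_0$. There is a set $N\subset\R^d$, contained in countably many Lipschitz graphs over $\one^\perp$ (so countable if $d=1$), with the following properties.
\begin{enumerate}
\item[(a)] For every $x_0\notin N$ there is exactly one hysteretic solution $(\bar X,\bar\nu)$, up to a null set of times for $\bar\nu$. As $\eps\to0$, $\W_2(\nu^\eps_t,\bar\nu_t)\to0$ for almost every $t$, and $\E\sup_{t\le T}|X^\eps_t-\bar X_t|^2\to0$ for every $T$.
\item[(b)] For Lebesgue almost every $x_0$ and every $T$ there is $C(x_0,T)<\infty$ such that
\[
\E\sup_{t\le T}|X^\eps_t-\bar X_t|^2\le C(x_0,T)\,\eps\log(1/\eps),\qquad0<\eps\le1/3 .
\]
\end{enumerate}
\end{thm}

\begin{prop}[Sharpness]\label{prop:sharp}
For every $\kappa\ge0$, each of the following occurs for some $y_0$ and some drifts satisfying Assumption~\ref{ass:gen}.
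\begin{enumerate}
\item[(a)] The drift $v$ is bounded, \eqref{eq:weak} holds with $\beta_3=\beta_1$, and \eqref{eq:averaged} has a unique solution, but $X^\eps$ does not converge to it.
\item[(b)] The drift $v$ is bounded, \eqref{eq:weak} holds with $\beta_3/\beta_1$ as close to $1$ as we wish, and Assumption~\ref{ass:coop} holds with $\lambda=0$, but $X^\eps$ converges in law for no $x_0$.
\item[(c)] Assumption~\ref{ass:coop} holds, but $X^\eps$ fails to converge in law for every $x_0$ in a hyperplane.
\item[(d)] Assumption~\ref{ass:coop} holds, and $\eps^{-1}\E|X^\eps_t-\bar X_t|^2$ has a positive limit for every $x_0$ and $t>0$.
\end{enumerate}
\end{prop}

\section{Proof of Proposition~\ref{prop:red} and of Proposition~\ref{prop:two}}\label{s:aux}

\subsection{Proof of Proposition~\ref{prop:red}}
We omit the superscript $\eps$ on processes, and let $(\mathcal F_t)$ be the filtration of $(B,W)$.

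\textbf{Step 1: moments.} It\^o's formula and Assumption~\ref{ass:gen}(3) give
\begin{align*}
\eps\tfrac{\mathrm d}{\mathrm dt}\E|Y_t|^2&\le-(\gamma_1-\gamma_2)\E|Y_t|^2+C(1+\E|X_t|^2),\\
\eps\tfrac{\mathrm d}{\mathrm dt}\E|Y_t|^4&\le-\gamma_1\E|Y_t|^4+C\big(1+\E|X_t|^4+(\E|Y_t|^2)^2\big).
\end{align*}
Hence $\|Y_t\|_4\le C(1+\sup_{s\le t}\|X_s\|_4)$, and Gronwall's lemma in the slow equation bounds both fourth moments. The drifts have linear growth, so
\begin{equation}\label{eq:incr}
\|X_t-X_s\|_2\le C|t-s|^{1/2},\qquad\|Y_t-Y_s\|_2\le C(|t-s|/\eps)^{1/2}.
\end{equation}
For $|t-s|>\eps$ the second bound follows from the moment bound. This proves the first assertion.

\textbf{Step 2: proof of (a) and (b).} Put $\ell=\eta_\eps^2/\beta$, so that $\e^{-\beta\ell/\eps}=\eps$. Fix $t$ and let $r=(t-\ell)\vee0$. Take $\widetilde W_s=\eps^{-1/2}(W_{t+\eps s}-W_t)$ for $(r-t)/\eps\le s\le0$, and complete it with increments independent of $(B,W)$. Then $\widetilde W$ is independent of $\mathcal F_r$. Subtracting \eqref{eq:Z} from the fast equation and using \eqref{eq:incr}, we get
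\[
\|Y_t-Z(X_r,\bmu^{\eps,t})\|_2\le C\e^{-\beta(t-r)/\eps}+C\sup_{r\le s\le t}\|X_s-X_r\|_2\le C(\eta_\eps+\e^{-\beta t/\eps}).
\]
By \eqref{eq:lip} and \eqref{eq:incr}, this gives (b) with $\Law(X_t)$ in place of $\hat\rho^\eps_t$. So (b) follows from (a). It also shows that $\zeta_t=v(X_t,Y_t)-V(X_t,\bmu^{\eps,t})$ satisfies
\[
\int_0^T\big\|\E[\zeta_t\mid\mathcal F_{(t-\ell)\vee0}]\big\|_2\dd t\le C\eta_\eps .
\]
Let $\zeta'_t=\zeta_t-\E[\zeta_t\mid\mathcal F_{(t-\ell)\vee0}]$, which is bounded in $L^2$. The integrals of $\zeta'$ over the blocks $[j\ell,(j+1)\ell]\cap[0,T]$ with $j$ even are martingale differences, and so are those with $j$ odd. We use Doob's inequality for the complete blocks and bound the last, incomplete block by the largest one. This gives
\[
\E\sup_{t\le T}\Big|\int_0^t\zeta'_s\dd s\Big|^2\le C\sum_{j\le T/\ell}\E\Big(\int_{j\ell}^{(j+1)\ell\wedge T}|\zeta'_s|\dd s\Big)^2\le C\ell .
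\]
Now (a) follows from \eqref{eq:lip} and Gronwall's lemma.

\textbf{Step 3: proof of (c).} For $\kappa=0$ the path $\hat X$ is Lipschitz, which suffices. Let $\kappa>0$. The drift $u_t=V(\cdot,\bmu^{\eps,t})$ is uniformly Lipschitz in space, and by mollification we may assume that it is smooth in space. We use the integration by parts formula of \cite{Wang}. Apply Girsanov's theorem to $\hat X_s+q(s/t)e$, for a unit vector $e$, and differentiate at $q=0$. For test functions $f$ this gives
\[
\E\,\partial_ef(\hat X_t)=\frac1{t\sqrt{2\kappa}}\,\E\Big[f(\hat X_t)\int_0^t\langle e-s\nabla u_s(\hat X_s)e,\mathrm dB_s\rangle\Big].
\]
Hence $\int|\nabla\log\hat\rho_t|^2\dd\hat\rho_t\le C/t$. The Fokker--Planck equation for $\hat\rho$ is therefore a continuity equation whose velocity $u_t-\kappa\nabla\log\hat\rho_t$ has $L^2(\hat\rho_t)$ norm at most $C/\sqrt t$. The integral of this norm over $[s,t]$ bounds $\W_2(\hat\rho_s,\hat\rho_t)$ by \cite[Theorem 8.3.1]{AGS}. \qed

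\subsection{One-sided estimates}
Let Assumption~\ref{ass:coop} hold, let $x+h\one\le x'$ with $h\ge0$, and put $z=(y-y')_+$. Let $(Y,Y')$ be optimal for $D=D(\nu,\nu')$. The law of $Y\wedge Y'$ lies below $\nu'$ and within distance $D$ of $\nu$. Also $y\le y'+z$, with equality in every coordinate where $z_i>0$. In such a coordinate,
\[
b_i(x,y,\nu)\le b_i(x',y'+z,\nu')+L(D-\alpha).
\]
Multiplying by $z_i$, summing, and using Assumption~\ref{ass:gen}(2), we obtain
\begin{equation}\label{eq:one}
\langle z,b(x,y,\nu)-b(x',y',\nu')\rangle\le-\beta|z|^2+L\sqrt m\,|z|\,(D(\nu,\nu')-\alpha)_+ .
\end{equation}
We use three consequences. First, integrating along \eqref{eq:Z} gives, pathwise,
\begin{equation}\label{eq:ZQ}
\big|\big(Z(x,\theta_s\bmu)-Z(x',\theta_t\bmu')\big)_+\big|\le Q(s,t)\qquad\text{if }x+h\one\le x'.
\end{equation}

Second, let $\dd\mathcal Y_s=b(\xi_s,\mathcal Y_s,\Law(\mathcal Y_s))\dd s+\sqrt2\dd\widetilde W_s$, and let $\mathcal Y'$ solve the same equation with the same noise and with input $\xi'_s$. If $x+h\one\le x'$, the locally Lipschitz function $u(s)=\|(\mathcal Y_s-\mathcal Y'_s)_+\|_2$ satisfies, almost everywhere,
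\begin{equation}\label{eq:sync}
\dot u\le-\beta u+L\sqrt m\,(u-\alpha)_++L\|\xi_s-x\|_2+L\|\xi'_s-x'\|_2 .
\end{equation}

Third, let $\xi\le\xi'$ be random variables, and let $\nu\in\Eq(\Law(\xi))$ and $\nu'\in\Eq(\Law(\xi'))$ satisfy $\nu\preceq\nu'$. Then
\begin{equation}\label{eq:interp}
\W_2(\nu,\nu')\le C\big(\|\xi'-\xi\|_\infty+\mm(\nu')-\mm(\nu)\big).
\end{equation}
Indeed, $\zeta=Z(\xi',\nu')-Z(\xi,\nu)$ is non-negative by \eqref{eq:ZQ} with $h=0$. So $\|\zeta\|_1\le\mm(\nu')-\mm(\nu)$, while $\|\zeta\|_\infty\le C(\|\xi'-\xi\|_\infty+\W_2(\nu,\nu'))$ by \eqref{eq:Zlip}. It remains to use $\W_2^2(\nu,\nu')\le\|\zeta\|_1\|\zeta\|_\infty$ and Young's inequality.

\subsection{Proof of Proposition~\ref{prop:two}}
Choose $\xi\sim\rho$ and $\xi'\sim\rho'$ with $\xi+h\one\le\xi'$, independent of $\widetilde W$. In this proof we write
\[
Z_s=Z(\xi,\theta_s\bmu),\qquad Z'_t=Z(\xi',\theta_t\bmu'),\qquad U(s,t)=(Z_s-Z'_t)_+ .
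\]
Only the paths are shifted here; the noise is the same for all $s$ and $t$. By \eqref{eq:ZQ}, $|U|\le Q$. By \eqref{eq:approx}, $D(\mu_s,\mu'_t)\le\|U(s,t)\|_2+\alpha/2$ on $\mathcal R$. So the derivative of $Q$ in the direction $(1,1)$ satisfies
\begin{equation}\label{eq:Qdot}
\dot Q\le-\beta Q+L\sqrt m\,\big(\|U\|_2-\alpha/2\big)_+\qquad\text{on }\mathcal R .
\end{equation}
Since $\|U\|_2\le Q$, part (a) follows by ODE comparison.

For (b), we keep $Z'_t$ almost above the maximum of $Z_s$ over a window $s\in[t,e]$, and enlarge the window until $e=a$. Step 1 shows that waiting reduces the error. Step 2 bounds the error created by an enlargement. Step 3 doubles the window in a time of order $K/h$, and Step 4 concludes. We may assume $a,a'\ge S$. Since $\dist\le2M/\beta$ on $\mathcal H_M$, we may also assume $K\le1+2M/\beta$.

\textbf{Step 1: waiting.} From $\|U\|_2^2\le Q\,\E|U|$ and \eqref{eq:Qdot} we get $\dot Q\le-\beta Q/2+C\,\E|U|$. As $Q$ is bounded, for any $R>0$ and $(s,t)\in\mathcal R$ with $s,t\ge R$,
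\[
Q(s,t)\le C_1\Big(\e^{-\beta R/2}+\int_0^R\e^{-\beta r/2}\,\E|U(s-r,t-r)|\dd r\Big).
\]
Put $\alpha'=\alpha/(4C_1)$. Fix $w_0\ge1$, independent of $h$, with $\e^{-\beta w_0/2}(\alpha'+m\alpha/\beta)\le\alpha'/2$. Fix $R$ with $w_0\le R\le C\log(1/h)$ and $\e^{-\beta R/2}\le\alpha'$. For a compact interval $I$ let $Z_I=\max_{s\in I}Z_s$ and
\[
P(I,t)=\int_0^R\e^{-\beta r/2}\,\E\big\langle\one,(Z_{I-r}-Z'_{t-r})_+\big\rangle\dd r .
\]
Call $(I,t)$ \emph{good} if $I\times\{t\}\subset\mathcal R\cap[R,\infty)^2$ and $P(I,t)\le\alpha'$. In that case every point of $I\times\{t\}$ is locked.

Suppose that every point of $I\times\{t\}\subset\mathcal R$ is locked. Split the integral defining $P(I+w,t+w)$ at $r=w$, and use (a) for $r\le w$. As long as we stay in $\mathcal R$, this gives
\[
P(I+w,t+w)\le\e^{-\beta w/2}\big(m\alpha/\beta+P(I,t)\,1_{\{w<R\}}\big).
\]
So $P(I+w,t+w)\le\alpha'/2$ if $(I,t)$ is good and $w\ge w_0$. Since $(0,0)$ is locked, we also have $P(\{R\},R)\le\alpha'/2$.

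\textbf{Step 2: enlarging.} Redefine $Z_s=Z_a$ for $s>a$, and let
\[
\phi(p,s)=\int_0^R\e^{-\beta r/2}\,\E\langle\one,Z_{[p,s]-r}\rangle\dd r,\qquad R\le p\le s .
\]
This function is continuous and non-decreasing in $s$. By \eqref{eq:Zlip},
\begin{equation}\label{eq:mass}
\phi(p,s)-\phi(p,p)\le C_2\min(K,\sqrt{s-p}).
\end{equation}
For $t\le p\le e\le e'$ we have $Z_{[t,e']}-Z_{[t,e]}=(Z_{[e,e']}-Z_{[t,e]})_+\le Z_{[p,e']}-Z_{[p,e]}$. Therefore
\begin{equation}\label{eq:cost}
P([t,e'],t)-P([t,e],t)\le\phi(p,e')-\phi(p,e)\qquad\text{for every }p\in[t,e].
\end{equation}
We call the left side the \emph{cost} of the enlargement.

We shall move $([t,e],t)$ by waits, which add the same amount to $t$ and $e$, and by enlargements, which increase only $e$. We stop as soon as $e=a$, shortening the last move if necessary. Starting from a good pair, $[t,e]\times\{t\}$ remains locked during a wait. A wait of length at least $w_0$, followed by an enlargement of cost at most $\alpha'/2$, yields a new good pair. Our first move enlarges $(\{R\},R)$ to $([R,R+\ell_0],R)$ with $\ell_0=(\alpha'/2C_2)^2$. This pair is good by \eqref{eq:mass}. Put $n=\lceil12C_2K/\alpha'\rceil\le CK/h$.

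\textbf{Step 3: doubling.} Let $([t,e],t)$ be good, with $\ell=e-t>0$. Define an atomless measure $\sigma$ on $[e,\infty)$ by
\[
\sigma([p,s])=\phi(p,s)-\phi(p,p),\qquad p\in\{e,e+\ell,e+2\ell,\dots\},\quad p\le s\le p+\ell .
\]
Each block $[p,p+\ell]$ has mass at most $C_2K$. Consider a window of length at least $\ell$ with right endpoint $s\ge e$. It contains the left end of the block of $s$. Applying \eqref{eq:cost} block by block, we see that moving its endpoint to $s'$ costs at most $\sigma([s,s'])$.

Call $s$ \emph{cheap} if $\sigma([s,s+\ell/n])\le\alpha'/2$. The cheap points form a closed set. With $\Theta=2(nw_0+\ell)$, Fubini's theorem gives
\[
\int_e^{e+\Theta}\sigma([s,s+\ell/n])\dd s\le\frac\ell n\,C_2K\Big(\frac\Theta\ell+2\Big)\le\frac{2C_2K\Theta}n\le\frac{\alpha'\Theta}6 .
\]
So the points of $[e,e+\Theta]$ that are not cheap have Lebesgue measure at most $\Theta/3$.

Now repeat the following $n$ times: wait for a time $w_0$, keep waiting until the right endpoint is cheap, and enlarge by $\ell/n$. While the endpoint lies in $[e,e+\Theta]$, its displacement is at most $nw_0+\ell+\Theta/3<\Theta$. The procedure therefore ends within time $\Theta$, at a good pair whose window has length $2\ell$.

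\textbf{Step 4: conclusion.} We have $nw_0/\ell_0\le Ch^{-3}$. After at most $C\log(1/h)$ doublings, each lasting at most $4nw_0$, we reach a good pair $([t,e],t)$ with $e-t\ge nw_0$. Fix $p=e$. Repeat $n$ times: wait for a time $w_0$, then enlarge until $\phi(p,\cdot)$ has increased by $\alpha'/2$. The point $p$ stays in the window, so the pairs remain good by \eqref{eq:cost}. Since $n\alpha'/2>C_2K$, \eqref{eq:mass} forces the endpoint to reach $a$ before the procedure ends.

Thus $[t_*,a]\times\{t_*\}$ is locked for some $t_*\le R+Cn\log(1/h)\le S$. By (a), every $(s,t)\in\mathcal R$ with $t_*\le t\le s$ is locked. The case $S\le s\le t$ follows by the same argument, applied to $(-Z',-Z)$ with the two time variables exchanged. \qed

\section{Proof of the Main Results}\label{s:main}

\subsection{Proof of Theorem~\ref{thm:general}}
By Proposition~\ref{prop:red} and the Arzel\`a--Ascoli theorem, the paths $\bmu^{\eps,t}$ lie in a compact shift-invariant set $\mathcal K\subset\mathcal H_M$. Along a subsequence, the measures $\mathrm dt\,\delta_{\bmu^{\eps,t}}$ on $[0,T]\times\mathcal K$ converge weakly to some $\mathrm dt\,\Lambda_t$. Let $\bar X$ solve \eqref{eq:relaxed}, whose drift is Lipschitz in space.

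For almost every sample path, $(t,\bmu)\mapsto V(\bar X_t,\bmu)$ is continuous. Hence
\[
\int_0^tV(\bar X_s,\bmu^{\eps,s})\dd s\longrightarrow\int_0^t\!\!\int V(\bar X_s,\bmu)\,\Lambda_s(\mathrm d\bmu)\dd s,
\]
and the convergence is uniform in $t$ by equicontinuity. Gronwall's lemma gives $\sup_t|\hat X^\eps_t-\bar X_t|\to0$ almost surely. By \eqref{eq:lip} this supremum is bounded by a deterministic constant. Together with Proposition~\ref{prop:red}(a), this proves the mean square convergence.

Since $\theta_s\bmu^{\eps,t}=\bmu^{\eps,t+\eps s}$, the measure $\mathrm dt\,\Lambda_t$ is invariant under each $\theta_s$. So, for almost every $t$, $\Lambda_t$ is invariant under rational shifts, and by continuity under all shifts. Proposition~\ref{prop:red}(b) gives
\[
\int_0^T\!\!\int\W_2\big(\mu_0,\Phi(\Law(\bar X_t),\bmu)\big)\,\Lambda_t(\mathrm d\bmu)\dd t=0 .
\]
Hence $\Lambda_t$ is a statistical equilibrium for $\Law(\bar X_t)$, for almost every $t$.

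Now let $\bmu\in\mathcal H_M$ satisfy $\mu_s=\Phi(\rho,\theta_s\bmu)$ for all $s$. In case (a), subtract the equations \eqref{eq:Z} for $\bmu$ and $\theta_r\bmu$, and use \eqref{eq:weak}. This shows that $\sup_s\W_2^2(\mu_s,\mu_{s+r})$ is at most $\beta_3/\beta_1$ times itself. So $\bmu$ is constant, and hence belongs to $\Eq(\rho)$.

In case (b), let $p^x_s=\Law(Z(x,\theta_s\bmu))$. The formula in Step 3 of the proof of Proposition~\ref{prop:red}, applied on $[s-1,s]$, bounds the Fisher information of $p^x_s$ uniformly. Its entropy is therefore bounded above, by the logarithmic Sobolev inequality. It is bounded below by $-C(1+|x|^2)$, by the second moment bound. So the free energy
\[
F(\bmu)=\iint\big(\log p^x_0(y)+U_1(x,y)\big)\,p^x_0(\mathrm dy)\rho(\mathrm dx)+\frac12\iint U_2\dd\mu_0\dd\mu_0
\]
is bounded on $\mathcal H_M$. The curve $p^x$ solves the continuity equation with velocity $w^x_s=b(x,\cdot,\mu_s)-\nabla\log p^x_s$. Along such a curve, with bounded Fisher information and bounded $L^2$ velocity, the entropy has derivative $\int\langle\nabla\log p^x_s,w^x_s\rangle\dd p^x_s$; see \cite[Sections 10.1.2 and 10.4]{AGS}. Since $\mu_s=\int p^x_s\rho(\mathrm dx)$, adding the two potential terms gives
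\[
F(\theta_{-r}\bmu)-F(\theta_r\bmu)=\int_{-r}^r\iint|w^x_s|^2\dd p^x_s\,\rho(\mathrm dx)\dd s .
\]
The left side has mean zero under a statistical equilibrium. So $w=0$ and $\bmu$ is constant, almost surely.

Under the final hypotheses of the theorem, every subsequential limit solves \eqref{eq:averaged}. The whole family therefore converges. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Assumption~\ref{ass:coop} holds for the rest of this section. The theorem rests on two lemmas, proved below. In the first, we consider two copies of \eqref{eq:system} with the same $B$ and $y_0$, with parameters $\eps,\eps'$, and with slow initial conditions $x,x'$ in a fixed bounded set. Primes refer to the second copy, and we omit $\eps$ and $\eps'$ from the notation when possible. Put $C_0=4\e^{(L+\lambda)T}$.

\begin{lemma}\label{lem:comp}
There are $c_0,c_1\in(0,1/2]$ with the following property. Let $0<h\le c_0$, $A\ge1$ and $x+C_0h\one\le x'$. Suppose that each copy satisfies, with its own parameter and some measure $\nu_*$,
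\begin{equation}\label{eq:reg}
A\eta_\eps^2\le c_0h^2,\qquad \dist(\bmu^{\eps,t},\nu_*)\le A(h+\sqrt t)\quad\text{for }A\eps\log(1/h)\le t\le T .
\end{equation}
Then $\hat X_t\le\hat X'_t$ for all $t\le T$, almost surely. Moreover, with $t_1=(c_1h)^2$,
\[
D(\nu_t,\nu'_{t'})\le\lambda h/L\qquad\text{for }t,t'\in[t_1,T],\ |t-t'|\le t_1 .
\]
\end{lemma}

For fixed $h$, condition \eqref{eq:reg} holds for all small $\eps$, with $A=C/h$ and $\nu_*=\delta_0$. The second lemma allows us to take $A$ independent of $h$. Let $J_0(x)=\max\{\mm(\nu):\nu\in\omega(x)\}$.

\begin{lemma}\label{lem:layer}
Suppose that $k\mapsto J_0(x_0+k\one)$ is differentiable at $0$. There are a measure $\nu_*$ and constants $C,c>0$, depending on $x_0$, such that the system started from any $x$ with $|x-x_0|\le1$ satisfies
\[
\dist(\bmu^{\eps,t},\nu_*)\le C\big(|x-x_0|+\sqrt t+\e^{-ct/\eps}\big),\qquad0\le t\le T .
\]
\end{lemma}

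\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove, in order, convergence, the hysteresis rule, uniqueness and the rate. Only the last step uses Lemma~\ref{lem:layer}.

\textbf{Step 1: convergence.} For $t>0$, let $\Gamma_t(x)$ be the set of limits of $\nu^{\eps_n}_{t_n}$, with $\eps_n\to0$ and $t_n\to t$, for the system started from $x$. It is non-empty and compact. Applying Lemma~\ref{lem:comp} with arbitrarily small $h$ gives
\begin{equation}\label{eq:order}
\Gamma_t(x)\preceq\Gamma_t(x')\quad\text{and}\quad\omega(x)\preceq\omega(x')\qquad\text{whenever }x\ll x'.
\end{equation}
The second relation is the case $v=0$, $\kappa=0$ of the first.

Let $g_t(x)=\max\{\mm(\nu):\nu\in\Gamma_t(x)\}$. It is upper semicontinuous in $t$ and bounded on $(0,T]$. For integers $T\ge1$ put $J_T(x)=\int_0^Tg_t(x)\dd t$. Then $J_T(x)\le J_T(x')$ if $x\ll x'$. Let $N$ be the set of $x$ such that $k\mapsto J_T(x+k\one)$ is discontinuous at $0$ for some $T\ge1$. It is covered by the sets
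\[
\{x:\ J_T(x-k\one)<q<J_T(x+k\one)\text{ for all }k>0\},\qquad T\ge1,\quad q\in\mathbb Q .
\]
None of these contains a pair $x\ll x'$. So if $p+a\one$ and $p'+a'\one$ belong to one of them, with $p,p'\in\one^\perp$, then $|a-a'|\le|p-p'|$. Thus $N$ has the stated form. In particular it meets each line parallel to $\one$ in a countable set.

Let $x_0\notin N$. By monotone convergence, for almost every $t$,
\begin{equation}\label{eq:squeeze}
g_t(x_0+k\one)-g_t(x_0-k\one)\longrightarrow0\qquad\text{as }k\downarrow0 .
\end{equation}
By \eqref{eq:order} and \eqref{eq:W1}, the $\W_1$-diameter of $\Gamma_t(x_0)$ is at most twice this difference. So $\Gamma_t(x_0)$ is a single point $\bar\nu_t$ for almost every $t$, and we define $\bar\nu$ at these times only. At such times $\nu^\eps_t\to\bar\nu_t$ and $\dist(\bmu^{\eps,t},\bar\nu_t)\to0$. Let $\bar X$ solve $\dd\bar X_t=V(\bar X_t,\bar\nu_t)\dd t+\sqrt{2\kappa}\dd B_t$ with $\bar X_0=x_0$. By \eqref{eq:lip} and Gronwall's lemma,
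\[
\sup_{t\le T}|\hat X^\eps_t-\bar X_t|\le C\int_0^T\dist(\bmu^{\eps,t},\bar\nu_t)\dd t\longrightarrow0 .
\]
Proposition~\ref{prop:red}(a) now gives the convergence of $X^\eps$, and Proposition~\ref{prop:red}(b) gives $\bar\nu_t\in\Eq(\bar\rho_t)$.

\textbf{Step 2: the limit is hysteretic.} The bound $D(\nu_{t_1},\nu'_{t_1})\le\lambda h/L$ comes from Step 1 of the proof of Lemma~\ref{lem:comp}. That step does not require the two copies to have the same $v$ and $\kappa$. Fix $k>0$, take the frozen system \eqref{eq:frozen} at $x_0+k\one$ as second copy, and choose $h=\sqrt t/c_1$ for small $t$. Letting $\eps,\eps'\to0$ gives $D(\bar\nu_t,\nu')\le C\sqrt t$ for all $\nu'\in\omega(x_0+k\one)$. The lower bound is symmetric, and (H1) follows.

In the setting of (H2), let $\nu^+\in\Eq(\rho')$ be an upper barrier for $\bar\rho_t$ with $\nu_{\rm in}\preceq\nu^+$. Fix any small $h>0$, so that $\tau_h\bar\rho_t\preceq\rho'$. Consider the path $\bmu^{\eps,s_n}$ and the constant path $\nu^+$, taking first $n$ large and then $\eps$ small. The pair $(0,0)$ is locked, because $D(\bar\nu_{s_n},\nu^+)\le\alpha$ and $\dist(\bmu^{\eps,s_n},\bar\nu_{s_n})\to0$. By Proposition~\ref{prop:red}(b), condition \eqref{eq:approx} holds with $\rho=\bar\rho_t$ and $a=a'=(t_n-s_n)/\eps$. Proposition~\ref{prop:two}(a) gives $D(\nu^\eps_{t_n},\nu^+)\le\alpha$. Letting $\eps\to0$, $n\to\infty$ and $h\to0$, we get $\nu_{\rm out}\preceq\nu^+$. Lower barriers are treated symmetrically.

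\textbf{Step 3: uniqueness.} Let $(\bar X,\bar\nu)$ and $(\bar X',\bar\nu')$ be any hysteretic solutions, started from $x\ll x'$. We claim that $\bar\nu_t\preceq\bar\nu'_t$ whenever both are defined. Suppose not, and let $t_*$ be the infimum of the times at which this fails.

The gap $G=\bar X'-\bar X$ has a derivative bounded by a deterministic constant on bounded intervals, by \eqref{eq:lip}. Before $t_*$, and as long as $G\ge0$, Assumption~\ref{ass:coop}(1) and \eqref{eq:ZQ} with zero margin give $\dot G^i\ge-LG^i$. So there is $h>0$ such that $G\ge3h\one$ on a deterministic interval $[0,t_*+h]$. On that interval, $D(\bar\nu_t,\bar\nu'_t)\le\alpha$ implies by \eqref{eq:ZQ} that
\[
\bar\nu_t=\Phi(\bar\rho_t,\bar\nu_t)\preceq\Phi(\bar\rho'_t,\bar\nu'_t)=\bar\nu'_t .
\]
Hence there are times $t_n\ge t_*$, tending to $t_*$, with $D(\bar\nu_{t_n},\bar\nu'_{t_n})>\alpha$. By \eqref{eq:Zlip}, the measures $\bar\nu_t$ and $\bar\nu'_t$ have bounded fourth moments on bounded intervals. Along a subsequence we therefore obtain limits $\nu_{\rm out}\in\Eq(\bar\rho_{t_*})$ and $\nu'_{\rm out}\in\Eq(\bar\rho'_{t_*})$ with $D(\nu_{\rm out},\nu'_{\rm out})\ge\alpha$.

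If $t_*=0$, then (H1) and \eqref{eq:order} give $\nu_{\rm out}\preceq\omega(x+h\one)\preceq\omega(x'-h\one)\preceq\nu'_{\rm out}$, a contradiction. If $t_*>0$, take limits $\nu_{\rm in}\preceq\nu'_{\rm in}$ along times $s_n\uparrow t_*$. The measure $\nu'_{\rm in}$ is an upper barrier for $\bar\rho_{t_*}$, so $\nu_{\rm out}\preceq\nu'_{\rm in}$ by (H2). Then $\nu_{\rm out}$ is a lower barrier for $\bar\rho'_{t_*}$ which lies below $\nu'_{\rm in}$. So $\nu_{\rm out}\preceq\nu'_{\rm out}$, again a contradiction. The claim is proved.

Any hysteretic solution started from $x_0\notin N$ thus lies between the solutions of Step 1 started from $x_0\pm k\one\notin N$. By \eqref{eq:squeeze} and \eqref{eq:W1}, its fast law equals $\bar\nu_t$ for almost every $t$. This proves (a).

\textbf{Step 4: the rate.} Each $J_T$, $T=0,1,2,\dots$, is monotone for $\ll$. It is therefore continuous outside countably many Lipschitz graphs, hence Lebesgue measurable, and it is differentiable almost everywhere on each line parallel to $\one$. By Fubini's theorem, for almost every $x_0$ all the functions $k\mapsto J_T(x_0+k\one)$ are differentiable at $0$. Fix such an $x_0$ and an integer $T\ge1$. Constants may now depend on $x_0$, and it suffices to treat small $\eps$.

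By Lemma~\ref{lem:layer}, there is a fixed $A$ for which the second condition in \eqref{eq:reg} holds for all small $h$, all $\eps$ and all initial points within $2\sqrt d\,C_0h$ of $x_0$. Take $h=\sqrt{A/c_0}\,\eta_\eps$, and choose $k\in[C_0h,2C_0h]$ with $x^\pm=x_0\pm k\one\notin N$. Let $(\bar X^\pm,\bar\nu^\pm)$ be the limits started from $x^\pm$. Apply Lemma~\ref{lem:comp} to the copies $(\eps,x_0)$ and $(\eps',x^\pm)$, and let $\eps'\to0$. This gives
\[
\bar X^-_t\le\hat X^\eps_t\le\bar X^+_t,\qquad t\le T .
\]
The lemma applies with the same $h$ and $k$ to all smaller values of $\eps$, so $\bar X$ satisfies the same bounds. Let $r(t)=\|\sup_{s\le t}|\bar X^+_s-\bar X^-_s|\|_\infty$, which is finite by \eqref{eq:lip}. By \eqref{eq:lip} and \eqref{eq:interp},
\[
r(t)\le Ck+C\int_0^t\big(r(s)+g_s(x^+)-g_s(x^-)\big)\dd s .
\]
Hence $r(T)\le C(k+J_T(x^+)-J_T(x^-))\le Ck\le C\eta_\eps$. Together with Proposition~\ref{prop:red}(a), this proves (b).
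\end{proof}

\subsection{Proof of Lemma~\ref{lem:comp}}
Let $t_k=(c_1kh)^2$ and $s_0=(A+2/\beta)\log(1/h)$. All intervals of slow time are intersected with $[0,T]$. We call a pair of slow times $(t,t')$ locked if $(t/\eps,t'/\eps')$ is locked, with margin $h$, for the paths $\bmu^{\eps,0}$ and $(\bmu')^{\eps',0}$.

We first check the quantitative hypotheses of Proposition~\ref{prop:two}. The following estimates hold for both copies. For $t\in[t_k\vee\eps s_0,t_{k+3}]$, Proposition~\ref{prop:red}(b),(c) and \eqref{eq:lip} give
\[
\W_2\big(\nu_t,\Phi(\hat\rho_{t_k},\bmu^{\eps,t})\big)\le C(\eta_\eps+h^2+c_1h)\le\alpha/4,
\]
if we choose first $c_1$ and then $c_0$ small. On the same interval, \eqref{eq:reg} allows us to take $K=2A(k+4)h$. Let $S_k$ be the corresponding time $S$. Since $\eps\le\eta_\eps^2\le h^2$, we have $A\eps\log(1/h)\le A\eta_\eps^2\le c_0h^2$. After decreasing $c_0$, it follows that
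\begin{equation}\label{eq:time}
\max(\eps,\eps')\,(s_0+S_k)\le Cc_0(k+4)h^2\le t_{k+1}-t_k\qquad\text{for all }k\ge0 .
\end{equation}

\textbf{Step 1: the square $[t_1,t_3]^2$ is locked.} This is a statement about laws. We may therefore realise the two copies so that $Y_{\eps s}$ and $Y'_{\eps's}$ are driven by the same Brownian motion in the variable $s$. Then $u(s)=\|(Y_{\eps s}-Y'_{\eps's})_+\|_2$ vanishes at $0$ and satisfies \eqref{eq:sync}. For $s\le s_0$, the last two terms of \eqref{eq:sync} add up to at most $C\sqrt{c_0}\,h\le\beta\alpha$, by \eqref{eq:incr}. So $u\le\alpha$ on $[0,s_0]$, and $Q(s_0,s_0)=0$.

Apply Proposition~\ref{prop:two}(b) to the paths shifted by $s_0$, with $\rho=\delta_x$ and $\rho'=\delta_{x'}$. By \eqref{eq:time}, the square $[t_1,t_3]^2$ is locked. By Proposition~\ref{prop:two}(a), $D(\nu_t,\nu'_{t'})\le\alpha$ on it. This step used only the estimates for each copy separately, so the copies may have different $v$ and $\kappa$.

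\textbf{Step 2: locking preserves the slow gap.} Let $G=\hat X'-\hat X$. By \eqref{eq:lip} and Gronwall's lemma, $|\dot G|\le C$. So $G_t\ge\frac12C_0h\one$ for $t\le t_1$, if $c_0$ is small. Suppose that $(t,t)$ is locked and $G_t\ge h\one$. Then \eqref{eq:ZQ}, Assumption~\ref{ass:coop}(1) and the Lipschitz bound on $v$ give
\[
\dot G^i_t\ge-LG^i_t-L\alpha/2\ge-(L+\lambda)G^i_t .
\]
Hence, if $(t,t)$ is locked for all $t\in[t_1,\bar t\,]$, a continuity argument yields $G\ge\frac12C_0\e^{-(L+\lambda)T}h\one=2h\one$ on $[0,\bar t\,]$.

\textbf{Step 3: induction.} Let $k\ge1$, and suppose that $[t_j,t_{j+2}]^2$ is locked for $1\le j\le k$. By Step 2, $\tau_h\hat\rho_{t_k}\preceq\hat\rho'_{t_k}$. Apply Proposition~\ref{prop:two} to the rectangle of fast times corresponding to $[t_k,t_{k+3}]^2$, whose lower corner is locked. By \eqref{eq:time}, the square $[t_{k+1},t_{k+3}]^2$ is locked, and $D(\nu_t,\nu'_{t'})\le\alpha$ on it.

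The squares $[t_k,t_{k+2}]^2$, $k\ge1$, cover all the pairs in the statement. The inequality $\hat X\le\hat X'$ follows from Step 2. \qed

\subsection{Proof of Lemma~\ref{lem:layer}}
We trap the fast process between stationary solutions which approach each other geometrically. Let $f(k)=J_0(x_0+k\one)$, and let $k$ be a continuity point of $f$. Step 1 of the proof of Theorem~\ref{thm:main}, applied with $v=0$ and $\kappa=0$, shows that $\omega(x_0+k\one)$ is a single point $\omega_k\in\Eq(\delta_{x_0+k\one})$. Put $\nu_*=\omega_0$.

Let $Z^k_s$ be the stationary solution of \eqref{eq:Z} with parameters $(x_0+k\one,\omega_k)$, driven for $s\ge0$ by $\widetilde W_s=\eps^{-1/2}W_{\eps s}$. It has law $\omega_k$. It is non-decreasing in $k$, by \eqref{eq:order} and \eqref{eq:ZQ}. By \eqref{eq:Zlip} and \eqref{eq:interp},
\begin{equation}\label{eq:Zk}
|Z^k_s-Z^{k'}_s|\le C\big(|k-k'|+|f(k)-f(k')|\big).
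\end{equation}
Choose $q<1$ close to $1$, and continuity points $\pm k_j$ with $k_j/q^j\to1$. For $(k,k')=\pm(k_j,k_{j+1})$, the right side of \eqref{eq:Zk} is asymptotic to $C(1-q)(1+f'(0))k_j$. Put $\alpha_j=\lambda k_j/L$. After discarding finitely many terms and relabelling, we may assume for all $j\ge1$ that
\[
|Z_s^{\pm k_j}-Z_s^{\pm k_{j+1}}|\le\tfrac14\alpha_j,\qquad\tfrac34\alpha_j\le\alpha_{j+1}\le\tfrac{1+q}2\,\alpha_j .
\]

Fix $t\le T$ and let $H=\sup_{r\le t}\|X^\eps_r-x_0\|_2\le|x-x_0|+C\sqrt t$. By \eqref{eq:sync}, the function $u_j(s)=\|(Y^\eps_{\eps s}-Z^{k_j}_s)_+\|_2$ satisfies
\[
\dot u_j\le-\beta u_j+L\sqrt m\,(u_j-\alpha_j)_++LH,\qquad s\le t/\eps .
\]
Suppose that $LH\le\beta\alpha_j/4$ and $u_j(s)\le\alpha_j$. Then $u_j(s+w)\le\alpha_j(\frac14+\frac34\e^{-\beta w})$. So $u_j$ stays below $\alpha_j$. After a time $w_1=\beta^{-1}\log3$ we have $u_j\le\alpha_j/2$, and hence $u_{j+1}\le\alpha_{j+1}$.

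To start this iteration, let $\mathcal Y$ solve \eqref{eq:frozen} at $x_0$. Its law converges to $\omega_0$, so $\|\mathcal Y_s-Z^0_s\|_2\to0$ by Assumption~\ref{ass:gen}(2). Fix $s_*$ at which this norm is at most $\alpha_1/2$. If $\eps s_*\le t$, Gronwall's lemma gives $\|Y^\eps_{\eps s_*}-\mathcal Y_{s_*}\|_2\le CH$. Thus $u_1(s_*)\le\alpha_1$ when $H$ is small enough.

There is therefore $c_2>0$ such that $u_j(t/\eps)\le\alpha_j$ whenever $H\le c_2k_j$ and $t/\eps\ge s_*+jw_1$. The same argument bounds $(Z^{-k_j}-Y^\eps)_+$. For such $j$, \eqref{eq:Zk} then gives $\W_2(\nu^\eps_t,\nu_*)\le Ck_j$. Taking the largest such $j$, we obtain
\[
\W_2(\nu^\eps_t,\nu_*)\le C\big(|x-x_0|+\sqrt t+\e^{-ct/\eps}\big).
\]
If there is no such $j$, the bracket is bounded below and the estimate follows from the moment bound. We may take $c<\beta$. Integrating over the past against $\e^{-\beta r}$ gives the lemma. \qed

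\appendix
\section{Examples: proof of Proposition~\ref{prop:sharp}}\label{s:app}

Write $z(\nu)=\int y\,\nu(\mathrm dy)$.

\subsection{The wrong limit at $\beta_3=\beta_1$}
Let $d=1$ and identify $\R^m=\R^2$ with $\mathbb C$. Let $\mathsf P$ be the projection onto the closed unit disc, and take
\[
b=(\mathrm i-1)y+\mathsf P(z(\nu)),\qquad v=\cos(\operatorname{Re}y),\qquad y_0=1 .
\]
Then \eqref{eq:weak} holds with $\beta_1=\beta_3=1$. The mean of an equilibrium solves $(1-\mathrm i)z=\mathsf P(z)$, so it is $0$. The only equilibrium is thus the standard Gaussian, and the drift in \eqref{eq:averaged} is the constant $\e^{-1/2}$. However, $Y^\eps_{\eps s}$ is Gaussian with mean $\e^{\mathrm is}$ and covariance $(1-\e^{-2s})I$. Hence, for $t>0$,
\[
\lim_{\eps\to0}\E X^\eps_t=x_0+\frac{t\,\e^{-1/2}}{2\pi}\int_0^{2\pi}\cos(\cos\varphi)\dd\varphi<\E\bar X_t .
\]
This proves (a).

\subsection{Failure of convergence}
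We embed a slowly turning spiral in a cooperative system, following the idea of Smale \cite{Smale}. Let $d=2$ and $m=3$. Identify the plane $E=\one^\perp\subset\R^3$ isometrically with $\mathbb C$, so that the first coordinate of $z\in E$ is $c\operatorname{Re}z$ with $c=\sqrt{2/3}$. Let $\Xi:\R^3\to E$ be a smooth, compactly supported field. We require that on the annulus $1\le|z|\le2$ of $E$ it be given in polar coordinates by $\dot r=-(r-1)^2$ and $\dot\varphi=r-1$.

Let $K=\max_{i,j}\sup|\partial_j\Xi_i|$. Let $\chi$ be smooth and bounded, with $0\le\chi'\le1$ and $\chi(u)=u$ on $[-3,3]$. For small $a>0$ put
\[
F_i(z)=\chi\big(z_i+a\,\Xi_i(z)+aK\langle\one,z\rangle\big).
\]
The map $F$ is bounded and order-preserving, its Lipschitz constant is $1+O(a)$, and $F(z)=z+a\,\Xi(z)$ on the annulus. For $\lambda\in\{0,1\}$ take
\[
b=-y+F(z(\nu))+\lambda x_1\one,\qquad v=(0,\tanh y_1),\qquad y_0=2\in E .
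\]
Assumption~\ref{ass:gen} holds, and so does Assumption~\ref{ass:coop} with this $\lambda$. For $\lambda=0$, \eqref{eq:weak} holds with $\beta_1=1$ and $\beta_3=1+O(a)$.

Suppose that $\lambda x_{0,1}=0$. The mean $z_s=\E Y^\eps_{\eps s}$ then solves $\dot z=-z+F(z)$, so
\[
z_s=\Big(1+\frac1{1+as}\Big)\e^{\mathrm i\log(1+as)} .
\]
For $r>0$, the first coordinate of $Y^\eps_r-\E Y^\eps_r$ is Gaussian, with variance tending to $1+2\kappa\lambda^2r$. Let $\psi_r$ be the convolution of $\tanh$ with the centred Gaussian of that limiting variance. It is odd and strictly increasing. The second coordinate of the slow process satisfies
\[
\E X^{\eps}_{t,2}=x_{0,2}+\Psi_t(\log(a/\eps))+o(1),\qquad\Psi_t(\varphi)=\int_0^t\psi_r\big(c\cos(\varphi+\log r)\big)\dd r .
\]
Suppose that $X^\eps$ converged in law on some $[0,T]$. Its means would converge too, because its second moments are bounded. Since $\Psi_t(\varphi+\pi)=-\Psi_t(\varphi)$, this forces $\Psi_t\equiv0$ for all $t\le T$. Differentiating in $t$ gives a contradiction. For $\lambda=0$ the argument applies to every $x_0$, which proves (b). For $\lambda=1$ it applies on the hyperplane $x_{0,1}=0$, which proves (c).

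\subsection{The power of $\eps$}
This is the usual Ornstein--Uhlenbeck example. Take $d=m=1$, $v=y$ and $b=x-y$. Then $\dd\bar X_t=\bar X_t\dd t+\sqrt{2\kappa}\dd B_t$, while
\[
\dd(X^\eps_t+\eps Y^\eps_t)=X^\eps_t\dd t+\sqrt{2\kappa}\dd B_t+\sqrt{2\eps}\dd W_t .
\]
As $Y^\eps$ is bounded in $L^2$, we get $X^\eps_t-\bar X_t=\sqrt{2\eps}\int_0^t\e^{t-s}\dd W_s+O(\eps)$ in $L^2$. So $\eps^{-1}\E|X^\eps_t-\bar X_t|^2\to\e^{2t}-1$, which proves (d).

\end{document}
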